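# A short proof of the Chen–Lee estimate for the Bergman kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lee determined the non-tangential growth of the Bergman kernel of the domains $\operatorname{Im}w>|F(z)|^2$, including the logarithmic factor. We give a short proof. After resolution of singularities, the upper bound follows from the mean value inequality and the lower bound from a single test function. The proof also covers parabolic approach regions and neighbourhoods that are not Stein.

## 1. Introduction

Let $F:\mathbb C^n\to\mathbb C^m$ be holomorphic, and put
$$r(z,w)=\operatorname{Im}w-|F(z)|^2,\qquad \Omega_F=\{r>0\}\subset\mathbb C^{n+1}.$$
The Bergman kernel of a bounded open set $\Omega$ is given on the diagonal by
$$\frac1{K_\Omega(p)}=\inf\Big\{\int_\Omega|f|^2:\ f\in\mathcal O(\Omega),\ f(p)=1\Big\}.\tag{1}$$
Fix $z_0\in\mathbb C^n$ and set $G(\zeta)=F(z_0+\zeta)-F(z_0)$. The *complex singularity exponent* is
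$$c=c_{z_0}(|F-F(z_0)|)=\sup\{s\ge0:\ |G|^{-2s}\text{ is integrable near }0\}.$$
As in [DK], $c=0$ if $F$ is constant. Write $L(t)=1+\max\{0,\log(1/t)\}$.

**Theorem.** *There is an integer $1\le l\le n$, depending only on $F$ and $z_0$, with the following property. Let $V\Subset U$ be bounded open subsets of $\mathbb C^{n+1}$, and let $A>0$. Then*
$$K_{\Omega_F\cap U}(p)\asymp r(p)^{-2-c}\,L(r(p))^{1-l}$$
*for all $p=(z,w)\in\Omega_F\cap V$ with $|z-z_0|\le A\sqrt{r(p)}$. The implied constants are independent of $p$.*

This contains the main theorem of Chen and Lee [CL, Theorem 1]. There $U$ and $V$ are Stein, and $p\in V$ lies in a non-tangential cone with vertex $p_0=(z_0,w_0)\in V\cap\partial\Omega_F$. For such $p$,
$$|z-z_0|\lesssim\operatorname{dist}(p,\partial\Omega_F)\le r(p)\lesssim\sqrt{r(p)}.$$
Chen and Lee write $|\log r|$ in place of $L(r)$. On $\Omega_F\cap V$ the two are comparable except near $r=1$, where $L$ removes the irrelevant zero of the logarithm.

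### Previous work

Herbort [He] discovered that the growth of the Bergman kernel can involve logarithms. Kamimoto [K1] obtained asymptotic expansions for finite type model domains with torus symmetry, and later treated some infinite type cases with the same symmetry [K2]. Bao, Guan and Yuan [BGY] studied growth exponents of Bergman kernels on sublevel sets of plurisubharmonic functions.

For general $F$, the only proof of the two-sided estimate that I know is the one in [CL]. It has five steps:

1. an estimate for sublevel sets of the pluricomplex Green function;
2. an extension theorem from those sets, proved with a Donnelly–Fefferman estimate;
3. a two-sided comparison with the Bergman kernels of product domains;
4. volume asymptotics in the charts of a log resolution, obtained from Gelfand–Leray integrals and the poles of their Mellin transforms;
5. a power series argument in the same charts.

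### What is new

The main simplification concerns the lower bound for $K$, which is the purpose of steps 1–3. After a change of coordinates, we insert into (1) the function
$$g(\zeta)\Big(\frac{2it}{\omega+2it}\Big)^{N+1},\qquad t=r(p).$$
The volume of $\{|G|^2<jt\}$ near $0$ grows only polynomially in $j$, so the polynomial decay of this function is enough. The Green function, the Donnelly–Fefferman estimate and the extension theorem are no longer needed.

If $U$ is a small neighbourhood of $p_0$, one can take $g=1$. The test function is then rational, and the proof uses no $\bar\partial$-theory at all. For arbitrary $U$, a case that [CL] reduces to the local one without proof, Hörmander's basic existence theorem supplies $g$ in a few lines.

We also replace the Gelfand–Leray and Mellin analysis of step 4 by an elementary inequality for exponential random variables. The parabolic approach regions and the removal of the Stein hypothesis require no additional argument.

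Two ideas are retained from [CL]: the change of coordinates $\Phi$ in Section 3, and the use of rotational symmetry in the charts of a resolution. Computing volumes in such charts is standard; see [DK, Proposition 1.7]. The construction of $g$ is the classical Hörmander–Bombieri argument [Bo].

### Results used

We quote two standard theorems. All integrals over subsets of complex Euclidean space are with respect to Lebesgue measure. All balls in $\mathbb C^n$ are centred at $0$, and $\Delta^n$ is the unit polydisc.

**Hironaka's theorem** ([Hi]; see [BM] for the analytic case). *Suppose $G\not\equiv0$. There are a complex $n$-manifold $M$ and a proper holomorphic map $\mu$ of $M$ onto a neighbourhood of $0$, biholomorphic outside nowhere dense analytic subsets, with the following property. Every point of $M$ is the centre of local coordinates $x$ in which*
$$|G\circ\mu|\asymp|x^a|,\qquad|\det\mu'|\asymp|x^b|\tag{2}$$
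*for some $a,b\in\mathbb Z_{\ge0}^n$.*

**Hörmander's theorem** ([Hö, Theorem 4.4.2]). *Let $\psi$ be plurisubharmonic on $\mathbb C^n$, and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\psi}<\infty$. Then $\bar\partial u=\alpha$ has a solution $u\in L^2_{\rm loc}$ with*
$$\int_{\mathbb C^n}|u|^2e^{-\psi}(1+|\zeta|^2)^{-2}\le\int_{\mathbb C^n}|\alpha|^2e^{-\psi}.$$

## 2. Sublevel sets

**Lemma 1.** *Let $a,b\in\mathbb Z_{\ge0}^n$ with $a\ne0$. Let $\gamma$ be the least of the numbers $\gamma_j=(b_j+1)/a_j$ with $a_j>0$, and let $k$ be the number of indices attaining it. Put $R_t=\{x\in\Delta^n:|x^a|^2<t\}$. Then*
$$\int_{R_t}|x^b|^2\asymp t^\gamma L(t)^{k-1}\qquad(0<t\le1).$$

*Proof.* Normalize the density $|x^b|^2$ to a probability measure $\mathbb P$ on $\Delta^n$. The coordinates are independent, and $\mathbb P(|x_j|^2<s)=s^{b_j+1}$ for $0<s\le1$. So the variables $-a_j\log|x_j|^2$ with $a_j>0$ are independent exponentials of rates $\gamma_j$.

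Let $S$ be the sum of the $k$ variables of rate $\gamma$, and let $Y\ge0$ be the sum of the others. Then $\mathbb E\,e^{\gamma Y}<\infty$, and $S$ has the gamma distribution:
$$e^{\gamma T}\,\mathbb P(S>T)=\sum_{j=0}^{k-1}\frac{(\gamma T)^j}{j!}\asymp(1+T)^{k-1}\qquad(T\ge0).$$
The left side is nondecreasing on all of $\mathbb R$, so $\mathbb P(S>T-y)\le e^{\gamma y}\,\mathbb P(S>T)$ for $y\ge0$. By independence,
$$\mathbb P(S>T)\le\mathbb P(S+Y>T)\le\mathbb E(e^{\gamma Y})\,\mathbb P(S>T).$$
For $T=\log(1/t)$, the middle term is $\mathbb P(R_t)$. ∎

For a ball $B$, put $D_t(B)=\{\zeta\in B:|G(\zeta)|^2<t\}$.

**Lemma 2.** *There are an integer $1\le l\le n$ and a ball $B_0$ such that $\theta(t)=t^cL(t)^{l-1}$ has the following properties.*

(a) *For all $t>0$, $\operatorname{vol}D_t(B_0)\lesssim\theta(t)$.*

(b) *For every ball $B$, all $0<t\le1$ and all $f\in\mathcal O(D_t(B))$,*
$$\int_{D_t(B)}|f|^2\gtrsim\theta(t)\,|f(0)|^2,$$
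*with a constant independent of $t$ and $f$.*

*Proof.* If $G\equiv0$, take $l=1$. Then $\theta=1$, (a) is trivial, and (b) is the mean value inequality.

Otherwise let $\mu$ be as in Hironaka's theorem. By a *chart* we mean a coordinate polydisc $\Delta^n$, centred at a point of $\mu^{-1}(0)$, on which (2) holds. In each chart $a\ne0$, because $G(0)=0$. So Lemma 1 assigns to the chart a pair $(\gamma,k)$.

Since $\mu$ is proper, finitely many charts cover $\mu^{-1}(0)$, and they cover $\mu^{-1}(B_0)$ for some ball $B_0$. Let $\gamma_0$ be the least $\gamma$ among these charts, and let $l$ be the largest $k$ among those with $\gamma=\gamma_0$. We prove (a) and (b) with $\gamma_0$ in place of $c$, and then check that $\gamma_0=c$.

(a) By (2) and Lemma 1, there is $C\ge1$ such that
$$\operatorname{vol}D_t(B_0)\lesssim\sum_{\text{charts}}\int_{R_{Ct}}|x^b|^2\lesssim\theta(t)\qquad(0<t\le1/C).$$
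For $t\ge1/C$ the claim is trivial, since $\theta$ is bounded below there.

(b) Take a chart with $(\gamma,k)=(\gamma_0,l)$. Restricting to $\delta\Delta^n$ and rescaling preserves $a$ and $b$, and multiplies the upper bound for $|G\circ\mu|/|x^a|$ by $\delta^{a_1+\dots+a_n}$. We may therefore assume that $\mu(\Delta^n)\subset B$ and $|G\circ\mu|\le|x^a|$. Then $\mu(R_t)\subset D_t(B)$.

If $x\in R_t$, then $\lambda x\in R_t$ for all $|\lambda|\le1$. Hence the mean of $|f(\mu(\lambda x))|^2$ over $|\lambda|=1$ is at least $|f(0)|^2$. Both $R_t$ and $|x^b|^2$ are invariant under these rotations, and $\mu$ is injective off a null set. Therefore
$$\int_{D_t(B)}|f|^2\gtrsim\int_{R_t}|f\circ\mu|^2|x^b|^2\ge|f(0)|^2\int_{R_t}|x^b|^2\asymp\theta(t)\,|f(0)|^2.$$

Finally, let $B\subset B_0$. By (a), and (b) with $f=1$, we have $\operatorname{vol}D_t(B)\asymp t^{\gamma_0}L(t)^{l-1}$ for $t\le1$. So for $s>0$ the integral
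$$\int_B|G|^{-2s}=s\int_0^\infty\operatorname{vol}D_t(B)\,t^{-s-1}\,dt$$
is finite exactly when $s<\gamma_0$. Thus $\gamma_0=c$. ∎

Since $L$ is nonincreasing, we also have
$$\theta(st)\le s^c\,\theta(t)\qquad(s\ge1,\ t>0).\tag{3}$$

## 3. Proof of the theorem

Let $p=(z,w)$ be as in the theorem, and put $t=r(p)$. We must show that $1/K_{\Omega_F\cap U}(p)\asymp t^2\theta(t)$. All constants and balls below are independent of $p$.

### Moving $p$ to the origin

Put $G_z(\zeta)=F(z+\zeta)-F(z)$ and
$$\Phi(\zeta,\omega)=\big(z+\zeta,\ w+\omega+2i\langle G_z(\zeta),F(z)\rangle\big),$$
where $\langle u,v\rangle=\sum u_j\bar v_j$. This is an automorphism of $\mathbb C^{n+1}$ with Jacobian $1$ and $\Phi(0)=p$. Expanding $|F(z)+G_z(\zeta)|^2$ gives $r\circ\Phi=t+\operatorname{Im}\omega-|G_z(\zeta)|^2$. Hence $K_{\Omega_F\cap U}(p)=K_{\Omega'}(0)$, where
$$\Omega'=\{(\zeta,\omega):\ t+\operatorname{Im}\omega>|G_z(\zeta)|^2\}\cap\Phi^{-1}(U).$$

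The map $G_z-G$ vanishes at $0$. On the unit ball its derivative is
$$F'(z+\zeta)-F'(z_0+\zeta)=O(|z-z_0|)=O(\sqrt t).$$
So there is a ball $B\subset B_0$ such that
$$|G_z-G|\le\tfrac14\sqrt t\quad\text{on }B.\tag{4}$$

### The upper bound for $K$

We have $|\Phi(\zeta,\omega)-p|\lesssim|\zeta|+|\omega|$ for $\zeta\in B$. Also $V\Subset U$, and $t$ is bounded. So we can fix a ball $B'\subset B$ and $0<\varepsilon\le1/16$ such that $\varepsilon t\le1$ and $\Phi$ maps $B'\times\{|\omega|<\varepsilon t\}$ into $U$.

By (4), $|G_z|^2<t/4$ on $D_{\varepsilon t}(B')$. Thus
$$D_{\varepsilon t}(B')\times\{|\omega|<\varepsilon t\}\subset\Omega'.$$
Let $f\in\mathcal O(\Omega')$ with $f(0)=1$. The mean value inequality in $\omega$, Lemma 2(b) and (3) give
$$\int_{\Omega'}|f|^2\ge\pi(\varepsilon t)^2\int_{D_{\varepsilon t}(B')}|f(\zeta,0)|^2\gtrsim t^2\theta(\varepsilon t)\gtrsim t^2\theta(t).$$
By (1), $1/K_{\Omega'}(0)\gtrsim t^2\theta(t)$.

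### The lower bound for $K$

Fix an integer $N$ with $2N>c+1$, and let $d=\operatorname{diam}U$. The function
$$\varphi=2N\log\big(1+|G_z|^2/t\big)$$
is smooth and plurisubharmonic on $\mathbb C^n$. For an entire function $g$ with $g(0)=1$, set
$$f(\zeta,\omega)=g(\zeta)\Big(\frac{2it}{\omega+2it}\Big)^{N+1}.$$
On $\Omega'$ we have $|\zeta|<d$ and $\operatorname{Im}(\omega+2it)>t+|G_z(\zeta)|^2$. In particular $f\in\mathcal O(\Omega')$, and $f(0)=1$.

By scaling, $\int_{\{\xi\in\mathbb C:\,\operatorname{Im}\xi>y\}}|\xi|^{-2N-2}=C_Ny^{-2N}$ for $y>0$, with $C_N<\infty$. Integrating first in $\omega$, we obtain
$$\frac1{K_{\Omega'}(0)}\le\int_{\Omega'}|f|^2\lesssim t^2\int_{|\zeta|<d}|g|^2e^{-\varphi}.\tag{5}$$

Split $B$ into the shells $(j-1)t\le|G_z|^2<jt$, for $j=1,2,\dots$. On the $j$-th shell $e^{-\varphi}\le j^{-2N}$, and by (4) this shell lies in $D_{2jt}(B_0)$. Lemma 2(a) and (3) give
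$$\int_Be^{-\varphi}\lesssim\sum_{j\ge1}j^{-2N}\theta(2jt)\lesssim\theta(t)\sum_{j\ge1}j^{c-2N}\lesssim\theta(t).\tag{6}$$
If $d$ is at most the radius of $B$, then (5) with $g=1$ and (6) finish the proof.

In general, fix $\chi\in C_c^\infty(B)$ equal to $1$ near $0$. Hörmander's theorem with $\psi=\varphi+n\log|\zeta|^2$ gives a solution of $\bar\partial u=\bar\partial\chi$ with
$$\int_{\mathbb C^n}\frac{|u|^2e^{-\varphi}}{|\zeta|^{2n}(1+|\zeta|^2)^2}\le\int_B\frac{|\bar\partial\chi|^2e^{-\varphi}}{|\zeta|^{2n}}\lesssim\int_Be^{-\varphi}.$$
Then $g=\chi-u$ is entire, so $u$ is continuous. Since $|\zeta|^{-2n}$ is not integrable at $0$, we have $u(0)=0$, that is, $g(0)=1$. The denominator on the left is bounded for $|\zeta|<d$, so by (6)
$$\int_{|\zeta|<d}|g|^2e^{-\varphi}\le2\int_{|\zeta|<d}\big(|\chi|^2+|u|^2\big)e^{-\varphi}\lesssim\int_Be^{-\varphi}\lesssim\theta(t).$$
With (5), this gives $1/K_{\Omega'}(0)\lesssim t^2\theta(t)$. The theorem is proved. ∎

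## 4. Remarks

**The role of $g$.** As long as $U$ lies within distance $1$ of $p_0$, the ball $B$ in (4) can be chosen to depend only on $F$, $z_0$ and $A$. So $g=1$ works for every sufficiently small neighbourhood $U$ of $p_0$. For large $U$, the factor $g$ suppresses worse singularities elsewhere on the fibre of $F$. For example, $F(z)=z(z-1)^2$ has $c=1$ at $z_0=0$, while the part of $\{|F|^2<t\}$ near $z=1$ has area comparable to $t^{1/2}$.

**Scope.** This note proves the kernel estimate, Theorem 1 of [CL], and does not reprove the further results of that paper. The formula for the Bergman metric in [CL, Theorem 2] does not hold in arbitrary coordinates, as the following example shows.

Take $F=z_1+z_2$ and $p=(0,0,it)$. The singularity exponents of $|F|$ at $0$ with and without the weight $|z_1|$ both equal $1$. The formula therefore predicts that the squared Bergman length of $\partial/\partial z_1$ at $p$ is comparable to a power of $|\log t|$. But $h=2\sqrt t\,F(z)/(w+it)$ satisfies $|h|\le1$ on $\Omega_F$, $h(p)=0$ and $|\partial h/\partial z_1(p)|^2=1/t$. The Bergman metric dominates the Carathéodory metric, so that squared length is at least $1/t$.
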